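\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\pt}{\partial}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{A short proof of the inviscid limit for the $2d$ Navier-Stokes equations in bounded domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bardos, Nguyen, Nguyen and Titi on the inviscid limit in a bounded planar domain, for data analytic only near the boundary. In conformal coordinates, Ukai's combination of the two velocity components solves a scalar parabolic equation with the homogeneous Dirichlet condition. The linear estimates then reduce to one bound for a first order ordinary differential equation. No vorticity boundary condition, Dirichlet-Neumann operator or Stokes Green function is needed.
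\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the behavior, as $\nu\to0$, of the solution $u_\nu$ of the Navier-Stokes equations
\begin{equation}\label{NS}
\pt_t u+u\cdot\nabla u+\nabla P=\nu\Delta u,\qquad \nabla\cdot u=0,\qquad u|_{\pt\Omega}=0,\qquad u|_{t=0}=u_0
\end{equation}
in a bounded domain $\Omega\subset\R^2$. The expected limit is the solution $\bar u$ of the Euler equations
\begin{equation}\label{Euler}
\pt_t \bar u+\bar u\cdot\nabla \bar u+\nabla \bar P=0,\qquad \nabla\cdot \bar u=0,\qquad \bar u\cdot n|_{\pt\Omega}=0,\qquad \bar u|_{t=0}=u_0 .
\end{equation}
The two boundary conditions differ, and the resulting boundary layer carries large vorticity. On the half-plane, convergence was proved by Sammartino and Caflisch \cite{SC} for analytic data, and by Maekawa \cite{Maekawa} for vorticity that vanishes near the wall. Nguyen and Nguyen \cite{NN18} found a proof without Prandtl's expansion, and Kukavica, Vicol and Wang \cite{KVW} reduced the hypothesis to analyticity near the wall. Bardos, Nguyen, Nguyen and Titi \cite{BNNT} carried this result over to bounded domains.

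Our purpose is to give a simpler proof of the main theorem of \cite{BNNT}. As in that paper, we assume:
\begin{itemize}
\item $\Omega$ is bounded and simply connected, and $\pt\Omega$ is an analytic curve. We write $\gamma:\T=\R/L\Z\to\R^2=\C$ for its counterclockwise arclength parametrization.
\end{itemize}
Our conventions are $u^\perp=(-u_2,u_1)$, $\nabla^\perp=(-\pt_2,\pt_1)$ and $\omega=\curl u=\pt_1u_2-\pt_2u_1$.

\subsection{Scalar formulation}

On the half-cylinder $\T\times(0,\infty)$, with coordinates $(x,y)$, write $f=\sum_k f_k(y)e^{ikx}$, where $k\in\frac{2\pi}{L}\Z$. Let $\Lambda$ and $\cH$ be the Fourier multipliers $|k|$ and $i\sgn k$. Then
\[
\cH\Lambda=\pt_x,\qquad \cH\pt_x=-\Lambda,\qquad \Delta=-(\Lambda-\pt_y)(\Lambda+\pt_y).
\]
Given a divergence-free field $w$ that vanishes at $y=0$, we follow Ukai \cite{Ukai} and set $h=w_1+\cH w_2$. From $\pt_yw_2=-\pt_xw_1$ we get
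\begin{equation}\label{ukai}
h|_{y=0}=0,\qquad \curl w=(\Lambda-\pt_y)h,\qquad (\Lambda+\pt_y)w_2=-\pt_xh .
\end{equation}
The last identity determines $w$ from $h$. The second turns the Stokes equation $\pt_t\curl w=\nu\Delta\curl w$ into the Dirichlet heat equation for $h$, because the factor $\Lambda-\pt_y$ cancels.

Our starting point is that this cancellation remains exact along a curved wall. In conformal coordinates the viscous term becomes $\nu\Delta(a\curl w)$ for a scalar function $a$, so it still has the left factor $\Lambda-\pt_y$. The operator acting on $h$ is therefore
\begin{equation}\label{defA}
A=-(\Lambda+\pt_y)\,a\,(\Lambda-\pt_y),
\end{equation}
with the Dirichlet condition. The coordinates can be chosen so that $a=1$ on the wall. In a thin collar, $A$ is then a small perturbation of $\Delta$.

\subsection{Main results}

Analyticity near the boundary, and the norm $[\,\cdot\,]_r$ that measures it, are defined in Section \ref{sec-coord}. We check there that the notion agrees with that of \cite{BNNT}.

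\begin{theorem}\label{main}
Let $u_0\in H^5(\Omega)$ be divergence free and vanish on $\pt\Omega$, and suppose that $\omega_0=\curl u_0$ is analytic near the boundary. There is $T>0$ such that, for every $\nu>0$, the unique solution $u_\nu$ of \eqref{NS} exists on $[0,T]$ and its vorticity $\omega_\nu(t)$ is analytic near the boundary for $0\le t\le T$. Moreover, there are $r',C>0$ such that, for all $0<\nu\le1$ and $0\le t\le T$,
\begin{equation}\label{bounds}
[\omega_\nu(t)]_{r'}+\|u_\nu(t)\|_{L^\infty(\Omega)}+\sqrt\nu\,\|\omega_\nu(t)\|_{C(\overline\Omega)}\le C
\end{equation}
and
\begin{equation}\label{rate}
\|u_\nu(t)-\bar u(t)\|_{L^p(\Omega)}\le C\nu^{1/(2p)},\qquad 2\le p<\infty .
\end{equation}
\end{theorem}

In particular $\limsup_{\nu\to0}\sqrt\nu\|\omega_\nu\|_{L^\infty([0,T]\times\pt\Omega)}<\infty$, so Theorem \ref{main} contains \cite[Theorem 1.1]{BNNT}.

The Euler problem has a unique solution $\bar u\in L^\infty(0,T_0;H^5(\Omega))$ for some $T_0\in(0,1]$, see \cite{Temam75}, and we always take $T\le T_0$. The convergence is a consequence of \eqref{bounds}, by a known variant \cite{Kelliher,BT,BNNT} of Kato's energy argument \cite{Kato}.

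\begin{lemma}\label{lem-kato}
The bound \eqref{bounds} implies \eqref{rate}.
\end{lemma}

\begin{proof}
Let $\vec\tau$ be the unit tangent to $\pt\Omega$. Since $\Delta u_\nu=\nabla^\perp\omega_\nu$, for any $\varphi\in H^1(\Omega)^2$ we have
\begin{equation}\label{green}
\int_\Omega\Delta u_\nu\cdot\varphi=-\int_\Omega\omega_\nu\curl\varphi+\int_{\pt\Omega}\omega_\nu\,\varphi\cdot\vec\tau .
\end{equation}
Subtract \eqref{Euler} from \eqref{NS} and test with $\varphi=u_\nu-\bar u$, which equals $-\bar u$ on $\pt\Omega$. This gives
\[
\frac12\frac d{dt}\|\varphi\|_{L^2}^2\le\|\nabla\bar u\|_{L^\infty}\|\varphi\|_{L^2}^2+\frac\nu4\|\curl\bar u\|_{L^2}^2+\nu\|\omega_\nu\|_{L^\infty(\pt\Omega)}\|\bar u\|_{L^1(\pt\Omega)} .
\]
By \eqref{bounds} and Gronwall's lemma, $\|\varphi\|_{L^2}^2\le C\sqrt\nu$. Now interpolate with $\|\varphi\|_{L^\infty}\le C$.
\end{proof}

\subsection{Remarks}

The proof in \cite{BNNT}, like its adaptation to the exterior of a disk \cite{NN22}, is written for the vorticity, which obeys a nonlocal boundary condition. It requires an expansion of the Dirichlet-Neumann operator, the pointwise Green function bounds of \cite{NN18}, estimates for a boundary trace semigroup and its nonlinear source, analytic estimates for the Biot-Savart law in the curved domain, and a separate Cauchy-Kovalevskaya iteration for the linear problem. Here these steps are replaced by Lemma \ref{lem-K} and a Neumann series. A different route in curved domains, through Prandtl's expansion, is taken in \cite{WW}.

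Several ingredients come from earlier work. Ukai's formula was already used for the inviscid limit on the half-space in \cite{SC}, as were complex cones in the normal variable; see \cite{IKS} for a recent study of such classes for the Euler equations. The radius of analyticity that decreases to zero away from the wall, and the overlap with a Sobolev region, follow \cite{Maekawa,KVW}. Treating the curvature as a perturbation in a thin collar is the strategy of \cite{BNNT}. The weighted norm in Section \ref{sec-norm} is that of Asano \cite{Asano} and Caflisch \cite{Caflisch}. Our contribution is the reduction to \eqref{defA} and its treatment through the resolvent. We use no estimate uniform in $\nu$ from the literature.

The proof also applies when $\pt\Omega$ consists of finitely many disjoint analytic curves. One takes a collar along each curve and adds the norms; no step uses a global stream function.

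\section{Navier-Stokes equations near the boundary}

\subsection{Conformal coordinates}\label{sec-coord}

Extend $\gamma$ holomorphically to a strip and put
\[
\Phi(x,y)=\gamma(x+iy),\qquad J(x,y)=|\gamma'(x+iy)|^2 .
\]
Then $J(x,0)=1$. Fix $r_0\in(0,1]$ so small that $\Phi$ maps $\T\times[0,r_0]$ diffeomorphically onto a collar of $\pt\Omega$ in $\overline\Omega$, and that the real analytic functions $J$ and $1/J$ have bounded holomorphic extensions to $\{|\Im x|<r_0,\ |y|<r_0\}$. We identify scalar functions on the collar with their compositions with $\Phi$, and write
\[
\Omega_s=\Omega\setminus\Phi(\T\times(0,s]).
\]

For $0<r\le r_0$, consider the wedge
\[
W_r=\{(x,y)\in(\C/L\Z)\times\C:\ |\Im x|<r,\ 0<|y|<r,\ |\arg y|<r\}.
\]
We call $f$ \emph{analytic near the boundary} if, for some $r$, it extends holomorphically to $W_r$ and
\[
[f]_r=\int_0^r\sup_{W_r\cap\{|y|=s\}}|f|\,ds<\infty .
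\]
The same definition can be made in the geodesic coordinates $(\theta,z)\mapsto\gamma(\theta)+iz\gamma'(\theta)$ used in \cite{BNNT}.

\begin{lemma}\label{lem-equiv}
The norm $[f]_r$ and the norm
\begin{equation}\label{theirs}
\sum_k e^{r|k|}\sup_{|\vartheta|<r}\int_0^r|f_k(se^{i\vartheta})|\,ds,
\end{equation}
each taken in either system of coordinates, control one another after decreasing $r$.
\end{lemma}

\begin{proof}
Let $I_r=\int_{W_r}|f|\,|y|^{-1}dV$, where $dV$ is Lebesgue measure on $\C^2$. By polar coordinates in $y$, both norms control $I_r$. Conversely, at a point of $W_{r/2}$ with $|y|=s$, the mean value inequality on the polydisc of radii $r/2$ and $rs/4$ gives
\[
|f(x,y)|\le C_r\,s^{-2}\int_{W_r\cap\{s/2<|y'|<2s\}}|f|\,dV .
\]
Integrating in $s$, we get $[f]_{r/2}\le C_rI_r$. Next, shifting the contour in $x$ gives
\begin{equation}\label{shift}
|f_k(y)|\le e^{-r|k|/2}\sup_{|\Im x|<r}|f(x,y)|,
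\end{equation}
so $[f]_r$ controls \eqref{theirs} with $r/4$ in place of $r$. Finally, the change of coordinates is biholomorphic near $\T\times\{0\}$, with $(\theta,z)=(x,y)+O(y^2)$. Hence $I_r$ in one system controls $I_{cr}$ in the other, for some $c>0$.
\end{proof}

The norms $\mathcal W^{j,1}_\rho$ of \cite[Section 3.1]{BNNT} control \eqref{theirs} in geodesic coordinates, for small $r$. Conversely, when their parameters are small, they are controlled by $[f]_r$ through \eqref{shift} and Cauchy's formula. So the two notions of analyticity agree, and so do the corresponding uniform bounds.

\subsection{The localized equation}\label{sec-local}

From now on $0<\nu\le1$, and we drop the subscript $\nu$. We recall the classical theory at fixed viscosity \cite{TemamBook,HR}. The solution of \eqref{NS} is unique, global, and smooth on $(0,\infty)\times\overline\Omega$. It satisfies $\|u(t)\|_{L^2}\le\|u_0\|_{L^2}$ and
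\begin{equation}\label{classical}
u\in C([0,1];H^2)\cap C^1([0,1];L^2),\qquad \sup_{0<t\le1}\sqrt t\,\|u(t)\|_{H^3}<\infty .
\end{equation}
Since $\omega_0\in H^4$, interior regularity for the equations $\pt_t\omega-\nu\Delta\omega=-u\cdot\nabla\omega$ and $\Delta u=\nabla^\perp\omega$ also gives
\begin{equation}\label{classical2}
u\in C([0,1];H^5_{\rm loc}(\Omega)),\qquad \pt_tu,\ \nabla P\in C([0,1];H^3_{\rm loc}(\Omega)).
\end{equation}
The norms in \eqref{classical} and \eqref{classical2} may depend on $\nu$.

Fix $r\le r_0$ with $[\omega_0]_r<\infty$. Let $0<\delta\le r/16$; its value is fixed in Proposition \ref{prop-semigroup}. Choose a smooth function $\chi_0$ equal to $1$ on $(-\infty,3]$ and to $0$ on $[4,\infty)$. On the half-cylinder, define
\[
\chi=\chi_0(y/\delta),\qquad b=\chi_0\big(y/(2\delta)\big)\,(J^{-1}-1),\qquad a=1+b .
\]
Thus $a=1/J$ for $y\le 6\delta$.

Let $v=(D\Phi)^T(u\circ\Phi)$. The matrix $D\Phi$ is $\sqrt J$ times a rotation, so
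\[
\nabla\cdot v=0,\qquad \curl v=J\omega,\qquad |v|^2=J|u|^2 .
\]
Write \eqref{NS} as $\pt_tu+\omega u^\perp+\nabla(P+\frac12|u|^2)=\nu\nabla^\perp\omega$ and apply $(D\Phi)^T$. Using $(\curl v)v^\perp=v\cdot\nabla v-\frac12\nabla|v|^2$, we find for $y\le6\delta$ that
\begin{equation}\label{eq-v}
\pt_tv+F(v)+\nabla P=\nu\nabla^\perp(a\curl v),\qquad F(v)=a\,v\cdot\nabla v+\tfrac12|v|^2\nabla a .
\end{equation}

There is no flux through the wall, so $v=\nabla^\perp\psi$ with $\psi$ single valued. Normalize $\psi$ and $P$ to have mean zero on $S=\T\times[3\delta,4\delta]$, and set
\[
w=\nabla^\perp(\chi\psi),\qquad h=w_1+\cH w_2 .
\]
Then $w=v$ for $y\le3\delta$, and $w$ and $h$ vanish for $y\ge4\delta$. By \eqref{eq-v},
\begin{equation}\label{eq-w}
\pt_tw+\nabla(\chi P)-\nu\nabla^\perp(a\curl w)=G,\qquad G=E-F(w),
\end{equation}
where
\[
E=\pt_t\psi\,\nabla^\perp\chi+P\nabla\chi+F(w)-\chi F(v)-\nu[\nabla^\perp a\Delta,\chi]\psi .
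\]
The field $E$ is supported in $S$ and contains at most two spatial derivatives of $\psi$. Poincar\'e's inequality on $S$ therefore gives
\begin{equation}\label{est-E}
\|E\|_{H^4}+\|F(w)\|_{H^4(y>\delta)}\le C_\delta\Big(\|\pt_tu\|_{H^3(\Omega_\delta)}+\|\nabla P\|_{H^3(\Omega_\delta)}+\big(1+\|u\|_{H^5(\Omega_\delta)}\big)^2\Big).
\end{equation}

\subsection{The equation for $h$}

For $\Re\mu>0$, the operators
\[
K_\mu^+g(y)=\int_0^ye^{-\mu(y-y')}g(y')\,dy',\qquad K_\mu^-g(y)=\int_y^\infty e^{-\mu(y'-y)}g(y')\,dy'
\]
satisfy $(\mu\pm\pt_y)K^\pm_\mu g=g$. Let $K^\pm_\Lambda$ act on the mode $k$ as $K^\pm_{|k|}$. The operators $\pt_xK^\pm_\Lambda$ and $\Lambda K^\pm_\Lambda$ are understood to vanish on the mode $k=0$. By \eqref{ukai},
\begin{equation}\label{defU}
w=Uh,\qquad\text{where}\quad (Uh)_2=-\pt_xK^+_\Lambda h,\quad (Uh)_1=h-\cH(Uh)_2 .
\end{equation}
Also,
\[
\curl G=(\Lambda-\pt_y)\Pi G,\qquad\text{where}\quad \Pi G=G_1+\pt_xK^-_\Lambda G_2-\Lambda K^-_\Lambda G_1 .
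\]
With $A$ as in \eqref{defA}, the curl of \eqref{eq-w} reads $(\Lambda-\pt_y)(\pt_th-\nu Ah-\Pi G)=0$. The second factor vanishes for $y\ge4\delta$, hence everywhere. We arrive at
\begin{equation}\label{eq-h}
\pt_th=\nu Ah+\Pi\big(E-F(Uh)\big),\qquad h|_{y=0}=0 .
\end{equation}

\section{Near boundary analytic spaces}

\subsection{Analytic norms}

For $0\le\rho\le3\delta$, let
\[
O_\rho=\{y\in\C\setminus\{0\}:\ |\arg y|+|y|<\rho\},\qquad D_\rho=O_\rho\cup(0,\infty).
\]
We consider series $f=\sum f_k(y)e^{ikx}$ whose coefficients are holomorphic in $O_\rho$ and locally absolutely continuous on $(0,\infty)$. For a coefficient $g$ at frequency $k$, put
\[
g^*(s)=e^{(\rho-s)_+|k|/16}\sup_{y\in D_\rho,\ |y|=s}|g(y)|,\qquad s>0 .
\]
For $j=0,1,2$, let $X_\rho^j$ be the Banach space with norm
\[
\|f\|_{\rho,0}=\sum_k\Big(\|f_k^*\|_{L^\infty}+\|(f_k')^*\|_{L^1}\Big),\qquad
\|f\|_{\rho,j}=\sum_{l+m\le j}\|\pt_x^l(y\pt_y)^mf\|_{\rho,0}.
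\]
These norms increase with $\rho$, and $\|f\|_{L^\infty}\le\|f\|_{0,0}$. Each norm is the sum of the norms of the Fourier modes. Hence $\cH$ is bounded and $\|\Lambda f\|_{\rho,j}=\|\pt_xf\|_{\rho,j}$.

In this section all constants are independent of $\rho$. Those written $C$ are also independent of $\delta$, while those implied by $\lesssim$ may depend on $\delta$.

\begin{lemma}\label{lem-norms}
\begin{enumerate}
\item[(a)] We have $\|fg\|_{\rho,j}\le C\|f\|_{\rho,j}\|g\|_{\rho,j}$ and
\[
\|fg\|_{\rho,1}\le\|f\|_{\rho,1}\|g\|_{\rho,0}+\|f\|_{\rho,0}\|g\|_{\rho,1}.
\]
\item[(b)] If $f=0$ for $y\ge4\delta$, then $\|f\|_{0,j}\lesssim\|f\|_{H^{j+2}}$. If $f$ is supported in $S$, then $\|f\|_{\rho,j}\lesssim\|f\|_{H^{j+2}}$.
\item[(c)] If $f=0$ for $y\ge4\delta$, and $\delta\le\rho<\rho'\le3\delta$, then for $j=0,1$,
\[
\|f\|_{\rho,j+1}\lesssim\frac{\|f\|_{\rho',j}}{\rho'-\rho}+\|f\|_{H^{j+3}(y>\delta)} .
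\]
\item[(d)] We have $\|b\|_{\rho,2}\le C\delta$ and $\|\nabla b\|_{\rho,2}\lesssim1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Use $(fg)_k^*\le\sum_lf^*_{k-l}\,g_l^*$ and the Leibniz rule.

(b) On a bounded interval $I$, the Cauchy-Schwarz inequality in $k$ gives
\[
\sum_k\big(\|f_k\|_{L^\infty(I)}+\|f_k'\|_{L^1(I)}\big)\lesssim\sum_k\|f_k\|_{H^1(I)}\lesssim\|f\|_{H^2(\T\times I)} .
\]

(c) Where $s\ge\rho$, the variable $y$ is real and the weight is $1$, so the argument for (b) applies. Let $s<\rho$. The derivative $\pt_x$ is handled by $|k|e^{-(\rho'-\rho)|k|/16}\le16/(\rho'-\rho)$. For $y\pt_y$, put $\epsilon=(\rho'-\rho)/4$. If $y\in O_\rho$ and $|\kappa-1|\le\epsilon$, then $\kappa y\in O_{\rho'}$ and $\rho'-|\kappa y|\ge\rho-|y|$. So the part $s<\rho$ of the $X_\rho^0$ norm of $f(x,\kappa y)$ is at most $\|f\|_{\rho',0}$. We conclude by Cauchy's formula
\[
y\pt_yf(x,y)=\frac1{2\pi i}\oint_{|\kappa-1|=\epsilon}\frac{f(x,\kappa y)}{(\kappa-1)^2}\,d\kappa .
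\]
This proves the case $j=0$. For $j=1$, apply it also to $\pt_xf$ and $y\pt_yf$.

(d) Write $J^{-1}-1=y\,c(x,y)$. The function $c$ is bounded and holomorphic for $|\Im x|<r_0$, $|y|<r_0$. Hence $c_k$ and each of its derivatives are $O(e^{-r_0|k|/2})$ for $|y|\le8\delta$, while the weight is at most $e^{r_0|k|/4}$. The remaining factor of $b$ is $y\chi_0(y/(2\delta))$, which equals $y$ on $O_\rho$ and has norm at most $C\delta$ in $X^2_\rho$. The first bound follows from (a). The second is proved in the same way.
\end{proof}

\subsection{First order estimates}

The next lemma is the source of all our linear bounds. Fix $k$ and write $|g|_j=\|g(y)e^{ikx}\|_{\rho,j}$.

\begin{lemma}\label{lem-K}
Let $\mu\ne0$ satisfy $|\arg\mu|\le\pi/3$ and $|\mu|\ge|k|/2$. Then
\begin{equation}\label{conv}
(K_\mu^\pm g)^*(s)\le2\int_0^\infty e^{-|\mu||s-s'|/8}g^*(s')\,ds',
\end{equation}
and $|K^\pm_\mu g|_j\le C|\mu|^{-1}|g|_j$ for $j=0,1,2$. If $g^*\in L^1$, then \eqref{conv} also holds for $\mu=k=0$.
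\end{lemma}

\begin{proof}
For complex $y$, the integrals defining $K^\pm_\mu g$ are taken along paths in $D_\rho$. They do not depend on the path and are holomorphic in $O_\rho$.

Given $y=se^{i\vartheta}\in D_\rho$, we use the path $\Gamma(s')=s'e^{i\vartheta(s')}$, $s'>0$. Here $\vartheta(s')=\vartheta$ for $s'\le s$; afterwards $\vartheta(s')$ moves to $0$ at unit speed and stays there. This path lies in $D_\rho$, with $1\le|\Gamma'|\le2$ and $|\arg\Gamma'|\le\rho\le1/4$. Thus
\[
\Re(\mu\Gamma')\ge|\mu|\cos(\tfrac\pi3+\tfrac14)\ge|\mu|/4,
\]
and the kernels are bounded along $\Gamma$ by $e^{-|\mu||s-s'|/4}$. The ratio of the weights at $s$ and $s'$ is at most $e^{|k||s-s'|/16}\le e^{|\mu||s-s'|/8}$. This proves \eqref{conv}.

Integration by parts gives
\[
(K_\mu^-g)'=K_\mu^-g',\qquad (K_\mu^+g)'=K^+_\mu g'+g(0)e^{-\mu y}.
\]
The weight is largest at $s=0$, so $(g(0)e^{-\mu y})^*(s)\le\|g^*\|_{L^\infty}e^{-|\mu|s/4}$. The case $j=0$ now follows from \eqref{conv} and Young's inequality. The cases $j=1,2$ follow by induction from
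\[
y\pt_yK^\pm_\mu g=K_\mu^\pm\big(y\pt_yg+g-\mu K_\mu^\pm g\big).
\]
To check this identity, note that the two sides have the same image under $\mu\pm\pt_y$. For the sign $+$ both vanish at $0$, and for the sign $-$ both grow at most linearly at infinity.
\end{proof}

Taking $\mu=|k|$, and using $\pt_y(Ug)_2=-\pt_xg-\Lambda(Ug)_2$, we obtain in every space $X^j_\rho$
\begin{equation}\label{est-U}
\|\Pi G\|\le C\|G\|,\qquad \|Ug\|\le C\|g\|,\qquad \|\nabla Ug\|\le C\|\nabla g\| .
\end{equation}

\subsection{Bilinear estimates}

\begin{lemma}\label{lem-F}
For $w=Uh$ as in Section \ref{sec-local},
\[
\|F(w)\|_{\rho,0}\lesssim\|h\|_{\rho,1}^2,\qquad \|F(w)\|_{\rho,1}\lesssim\|h\|_{\rho,1}\|h\|_{\rho,2}.
\]
\end{lemma}

\begin{proof}
Write
\[
w\cdot\nabla w=w_1\pt_xw+\frac{w_2}y\,y\pt_yw,\qquad \frac{w_2}{y}=-\int_0^1\pt_xw_1(x,\kappa y)\,d\kappa .
\]
For $0<\kappa\le1$, the dilation $f\mapsto f(x,\kappa y)$ does not increase our norms. Indeed, it commutes with $\pt_x$ and $y\pt_y$, we have $\kappa D_\rho\subset D_\rho$, and the weight is nonincreasing in $s$. Hence $\|w_2/y\|_{\rho,j}\le\|w\|_{\rho,j+1}$. Now apply Lemma \ref{lem-norms}(a),(d) and \eqref{est-U}.
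\end{proof}

\subsection{Semigroup estimates}

Let $X$ be any of the spaces $X^j_\rho$, with norm $\|\cdot\|$. We consider $A$ on the domain
\[
D(A)=\{g\in X:\ \nabla g,\ \nabla^2g\in X,\ g|_{y=0}=0\}.
\]

\begin{proposition}\label{prop-semigroup}
If $\delta$ is small enough, then $A$ is sectorial on $X$. For $0<\tau\le1$, uniformly in $j$ and $\rho$,
\begin{equation}\label{semigroup}
\|e^{\tau A}f\|+\sqrt\tau\,\|\nabla e^{\tau A}f\|\lesssim\|f\|,
\end{equation}
and
\begin{equation}\label{semigroup2}
\|\nabla e^{\tau A}f\|\lesssim\|f\|+\|Af\|\qquad\text{if }f\in D(A).
\end{equation}
\end{proposition}

\begin{proof}
Let $\lambda\neq0$ with $|\arg\lambda|\le2\pi/3$, and put $\mu=\sqrt{\lambda+k^2}$. Then $|\arg\mu|\le\pi/3$ and $|\mu|^2\ge(|\lambda|+k^2)/2$, so Lemma \ref{lem-K} applies. The unique bounded solution of $(\lambda-\Delta)g=f$, $g|_{y=0}=0$, is given by
\[
g_k=K_\mu^+K_\mu^-f_k,\qquad g_k'=K_\mu^-f_k-\mu g_k,\qquad g_k''=\mu^2g_k-f_k .
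\]
Therefore $g=R_\lambda f$ satisfies
\begin{equation}\label{resolvent}
|\lambda|\,\|g\|+|\lambda|^{1/2}\|\nabla g\|+\|\nabla^2g\|\le C\|f\| .
\end{equation}

Now $A=\Delta+B$ with $B=-(\Lambda+\pt_y)\,b\,(\Lambda-\pt_y)$. By Lemma \ref{lem-norms}(a),(d),
\[
\|Bg\|\le C\delta\|\nabla^2g\|+C_\delta\|\nabla g\|,\qquad\text{so}\qquad \|BR_\lambda\|\le C\delta+C_\delta|\lambda|^{-1/2}.
\]
Fix $\delta$, and then $\lambda_0\ge1$, so that the last expression is at most $1/2$ for $|\lambda|\ge\lambda_0$. For such $\lambda$, the resolvent $(\lambda-A)^{-1}=R_\lambda(1-BR_\lambda)^{-1}$ exists and satisfies \eqref{resolvent} with constant $2C$.

Thus $A$ is sectorial in the sense of \cite[Chapter 2]{Lunardi}, where the domain need not be dense, and
\[
e^{\tau A}=\frac1{2\pi i}\int e^{\tau\lambda}(\lambda-A)^{-1}d\lambda .
\]
The integral is taken over the boundary of $\{|\arg\lambda|\le2\pi/3,\ |\lambda|\ge\lambda_0/\tau\}$. Inserting \eqref{resolvent} gives \eqref{semigroup}. For \eqref{semigroup2}, write $e^{\tau A}f=(\lambda_0-A)^{-1}e^{\tau A}(\lambda_0-A)f$.
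\end{proof}

The formulas in this proof do not involve $j$ or $\rho$, so the semigroups on the different spaces agree.

\section{Nonlinear analysis}

The number $\delta$ is now fixed. The constants implied by $\lesssim$, and $C_0,C_1,C_2$ below, depend only on $\Omega$ and $u_0$. In particular they do not depend on $\nu$ or $T$.

By \eqref{classical} and Lemma \ref{lem-norms}(b), $h\in C([0,1];X^0_0)$ and $\sqrt t\,\nabla h$ is bounded in $X^0_0$. By \eqref{classical2} and \eqref{est-E}, $E$ is bounded in $H^4$, hence in $X^2_{3\delta}$. These bounds may depend on $\nu$. For $t>0$, $h$ is a smooth solution of \eqref{eq-h}. So Duhamel's formula \cite[Section 4.1]{Lunardi} holds in $X_0^0$:
\begin{equation}\label{duhamel}
h(t)=e^{\nu(t-t_0)A}h(t_0)+\int_{t_0}^te^{\nu(t-t')A}\,\Pi G(t')\,dt',\qquad 0\le t_0<t\le1 .
\end{equation}

\begin{lemma}\label{lem-data}
The function $h_0=h(0)$ belongs to $X^2_{2\delta}$, and to the domain of $A$ in $X^0_0$.
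\end{lemma}

\begin{proof}
We know that $h_0\in H^5$, and that $h_0$ vanishes at $y=0$ and for $y\ge4\delta$. So the second claim follows from Lemma \ref{lem-norms}(b).

For the first claim, take $\rho=3\delta$ and let $q=\curl w(0)\in H^4$. For $y<3\delta$ we have $q=J\omega_0$. Using $[\omega_0]_r<\infty$ and \eqref{shift} where $s<3\delta$, and $q\in H^4$ where $s\ge3\delta$, we get $\sum_k\|q_k^*\|_{L^1}<\infty$. By \eqref{ukai},
\[
h_{0,k}=K^-_{|k|}q_k,\qquad h_{0,k}'=|k|h_{0,k}-q_k .
\]
Thus \eqref{conv} gives $\|h_{0,k}^*\|_{L^\infty}+\|(h_{0,k}')^*\|_{L^1}\lesssim\|q_k^*\|_{L^1}$, and so $h_0\in X^0_{3\delta}$. Now apply Lemma \ref{lem-norms}(c) twice.
\end{proof}

\subsection{Global Sobolev-analytic norm}\label{sec-norm}

Fix $\eta\in C_c^\infty(\Omega_{\delta/3})$ with $\eta=1$ on $\Omega_{\delta/2}$. For $T\in(0,T_0]$ to be chosen, let
\[
\rho(t)=\delta(2-t/T),\qquad 0\le t\le T .
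\]
Call $t_1\in[0,T]$ \emph{admissible} if $\sup_{t\le t_1}\|h(t)\|_{\rho(t),2}<\infty$, and define
\begin{align*}
M(t_1)&=\sup_{t\le t_1}\Big\{\|h(t)\|_{\rho(t),1}+\|\eta\omega(t)\|_{H^4}\Big\},\\
N(t_1)&=\sup_{t\le t_1}\Big\{\sqrt\nu\,\|\nabla h(t)\|_{0,0}+\sup_{\delta\le\rho<\rho(t)}(\rho(t)-\rho)^{1/2}\|h(t)\|_{\rho,2}\Big\}.
\end{align*}
A supremum over the empty set is zero.

\begin{proposition}\label{prop-key}
If $t_1$ is admissible, then $M=M(t_1)$ and $N=N(t_1)$ are finite, and
\[
M+N\le C_0+C_1\sqrt T\,Q,\qquad\text{where}\quad Q=(1+M)(1+M+N).
\]
\end{proposition}

Finiteness is quickly checked. For $M$, use \eqref{classical2}. By Lemma \ref{lem-F}, $G$ is bounded in $X_0^0$ on $[0,t_1]$. Then \eqref{duhamel}, Proposition \ref{prop-semigroup} and Lemma \ref{lem-data} show that $\nabla h$ is bounded in $X^0_0$, so $N<\infty$. The inequality is proved in the next two subsections, where all times lie in $[0,t_1]$.

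\subsection{Sobolev bounds away from the boundary}

By \eqref{est-U}, $\|w\|_{\delta,0}\lesssim M$. Cauchy's estimates in $O_\delta$, together with the exponential weight, then bound each spatial derivative of $u$ on $\{\delta/8\le y\le\delta/2\}$ by a constant times $M$. It follows that $\|\omega\|_{H^4(\Omega_{\delta/8})}\lesssim M$. Interior elliptic regularity for $\Delta u=\nabla^\perp\omega$ and the energy bound give
\begin{equation}\label{int-u}
\|u\|_{H^5(\Omega_{\delta/4})}\lesssim1+M .
\end{equation}
For $y\le 3\delta$ we have $v=Uh$ and $J\omega=(\Lambda-\pt_y)h$. Combined with \eqref{int-u}, this gives
\begin{equation}\label{sup}
\|u\|_{L^\infty(\Omega)}\lesssim1+M,\qquad \sqrt\nu\,\|\omega\|_{C(\overline\Omega)}\lesssim1+M+N .
\end{equation}

The function $\eta\omega$ solves
\[
(\pt_t+u\cdot\nabla-\nu\Delta)(\eta\omega)=\omega\,u\cdot\nabla\eta-2\nu\nabla\eta\cdot\nabla\omega-\nu\omega\Delta\eta .
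\]
The right side is supported in $\{\delta/3\le y\le\delta/2\}$, so its $H^4$ norm is $\lesssim(1+M)^2$. In the $H^4$ energy estimate, the viscous term has the good sign. The transport term leaves only commutators, whose $L^2$ norms are $\lesssim\|u\|_{H^4(\Omega_{\delta/4})}\|\eta\omega\|_{H^4}$. Therefore
\begin{equation}\label{int-omega}
\|\eta\omega(t)\|_{H^4}-\|\eta\omega_0\|_{H^4}\lesssim T(1+M)^2 .
\end{equation}

It remains to bound $E$. Let $\mathbb P$ be the Leray projector, which is bounded on $H^1(\Omega)$. For $\varphi\in C_c^\infty(\Omega)^2$ and $t>0$,
\[
\int_\Omega\pt_tu\cdot\varphi=\int_\Omega\pt_tu\cdot\mathbb P\varphi=\int_\Omega u\otimes u:\nabla\mathbb P\varphi+\nu\int_\Omega\Delta u\cdot\mathbb P\varphi .
\]
By \eqref{green}, the trace inequality and \eqref{sup},
\[
\|\pt_tu\|_{H^{-1}(\Omega)}\lesssim\|u\|_{L^\infty}^2+\nu\|\omega\|_{C(\overline\Omega)}\lesssim Q .
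\]
By \eqref{int-u}, the field $\Delta\pt_tu=\nabla^\perp(\nu\Delta\omega-u\cdot\nabla\omega)$ has norm $\lesssim Q$ in $H^1(\Omega_{\delta/4})$. Interior elliptic regularity gives $\|\pt_tu\|_{H^3(\Omega_\delta)}\lesssim Q$, and then \eqref{NS} gives the same bound for $\nabla P$. By \eqref{est-E} and Lemma \ref{lem-norms}(b),
\begin{equation}\label{int-E}
\|E\|_{3\delta,2}+\|G\|_{H^4(y>\delta)}\lesssim Q .
\end{equation}

\subsection{Analytic bounds near the boundary}

Let $\delta\le\rho<\rho(t')$ and put $d(t')=\rho(t')-\rho$. Lemma \ref{lem-F} and \eqref{int-E} give the first two of the bounds
\[
\|G(t')\|_{0,0}\lesssim Q,\qquad \|G(t')\|_{\rho,1}\lesssim Q\,d(t')^{-1/2},\qquad \|G(t')\|_{\rho,2}\lesssim Q\,d(t')^{-3/2}.
\]
The third follows from the second, used at $\rho'=\rho+d(t')/2$, by Lemma \ref{lem-norms}(c) and \eqref{int-E}.

We insert these bounds in \eqref{duhamel} with $t_0=0$, and use \eqref{est-U}, Proposition \ref{prop-semigroup} and Lemma \ref{lem-data}. Note that $d$ decreases at the constant rate $\delta/T$. Taking $\rho=\rho(t)$, we get
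\[
\|h(t)\|_{\rho(t),1}\lesssim1+Q\int_0^td(t')^{-1/2}dt'\lesssim1+TQ .
\]
For $\delta\le\rho<\rho(t)$, we get
\[
\|h(t)\|_{\rho,2}\lesssim1+Q\int_0^td(t')^{-3/2}dt'\lesssim1+TQ\,(\rho(t)-\rho)^{-1/2}.
\]
Finally, using \eqref{semigroup2} for the initial term,
\[
\sqrt\nu\,\|\nabla h(t)\|_{0,0}\lesssim1+\sqrt\nu\,Q\int_0^t\frac{dt'}{\sqrt{\nu(t-t')}}\lesssim1+\sqrt T\,Q .
\]
These three estimates and \eqref{int-omega} prove Proposition \ref{prop-key}.\qed

\subsection{Proof of Theorem \ref{main}}

To apply Proposition \ref{prop-key}, we need to know that $h$ stays in the analytic spaces. At fixed $\nu$, this is the usual local theory of semilinear parabolic equations.

\begin{lemma}\label{lem-local}
For each $\nu\in(0,1]$ and $R>0$, there is $\ell>0$ with the following property. Suppose that $\rho\le2\delta$, $h(t_0)\in X^2_\rho$ and $\|h(t_0)\|_{\rho,1}\le R$. Then on $[t_0,t_0+\ell]\cap[0,1]$, the function $h$ is bounded in $X^2_\rho$ and satisfies $\|h(t)\|_{\rho,1}\le C_2(R+1)$.
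\end{lemma}

\begin{proof}
Regard $E$ as given, and \eqref{duhamel} as an equation for an unknown $g$, with datum $h(t_0)$ and $G=E-F(Ug)$. By Lemma \ref{lem-norms}(a),(d) and \eqref{est-U}, $F(Ug)=\mathcal B(g,g)$ for a bilinear map $\mathcal B$ with
\[
\|\mathcal B(g,\tilde g)\|\lesssim\|g\|\big(\|\tilde g\|+\|\nabla\tilde g\|\big)
\]
in each of the spaces $X^j_\rho$ and $X^0_0$. We work with functions $g$ such that $g$ and $\nabla g$ are continuous on $(t_0,t_0+\ell]$, with the norm
\[
\sup_{t_0<t\le t_0+\ell}\Big(\|g(t)\|+\sqrt{\nu(t-t_0)}\,\|\nabla g(t)\|\Big).
\]
By \eqref{semigroup}, the first term of \eqref{duhamel} has norm $\lesssim\|h(t_0)\|$. The contribution of $E$ has norm $\lesssim\ell\sup_{[0,1]}\|E\|_{H^4}$. The contribution of $\mathcal B$ is a bilinear map of norm $\lesssim\sqrt{\ell/\nu}$.

For $\ell$ small in terms of $\nu$ and $R$, the contraction principle in $X^1_\rho$ thus gives a solution $g$ of norm at most $C_2(R+1)$. The same bilinear bound, used on successive short intervals, gives uniqueness in the class built on $X_0^0$. Since $h$ belongs to that class, $g=h$.

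As $h$ vanishes for $y\ge4\delta$, we have $\|h\|_{\rho,2}\lesssim\|h\|_{\rho,1}+\|\nabla h\|_{\rho,1}$, which is bounded away from $t=t_0$. Near $t=t_0$, the same contraction argument in $X^2_\rho$ gives the bound.
\end{proof}

Set $R=2C_0+1$ and $R'=(C_2+1)(R+1)$. Choose $T\le T_0$ so that
\[
C_1\sqrt T\,(1+R')\le\tfrac12 .
\]
This choice does not depend on $\nu$. If $t_1$ is admissible and $M(t_1)\le R'$, then Proposition \ref{prop-key} gives $M+N\le C_0+\frac12(1+M+N)$, that is,
\begin{equation}\label{final}
M(t_1)+N(t_1)\le R .
\end{equation}

Fix $\nu\in(0,1]$ and take $\ell$ from Lemma \ref{lem-local}. By \eqref{classical2}, we may decrease $\ell$ so that $\|\eta\omega\|_{H^4}$ changes by at most $1$ on each interval of length $\ell$ in $[0,1]$. By Lemma \ref{lem-data}, the time $0$ is admissible, and $M(0)\le R$ after enlarging $C_0$ at the outset if necessary.

Suppose that $t_0<T$ is admissible and $M(t_0)\le R$, and let $t_1=\min(t_0+\ell,T)$. Lemma \ref{lem-local}, applied with $\rho=\rho(t_0)$, shows that $t_1$ is admissible and $M(t_1)\le R'$. Hence \eqref{final} holds at $t_1$. After finitely many steps, we obtain $M(T)+N(T)\le R$.

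The second and third bounds in \eqref{bounds} now follow from \eqref{sup}. For the first, let $r'=\delta/32$. At points of $W_{r'}$ we have $y\in O_\delta$ and $|\Im x|<(\delta-|y|)/16$. The Fourier series of $J\omega=(\Lambda-\pt_y)h$ therefore defines a holomorphic function on $W_{r'}$. With $\rho=\delta$,
\[
[\omega(t)]_{r'}\lesssim\int_0^{r'}\sum_k\Big(|k|h_k^*(s)+(h_k')^*(s)\Big)\,ds\lesssim\|h(t)\|_{\delta,1}\le R .
\]
This proves \eqref{bounds}, and Lemma \ref{lem-kato} gives \eqref{rate}.

For $\nu>1$, the theorem asserts only existence and analyticity. These are classical: in a bounded planar domain with analytic boundary, the solution of \eqref{NS} is global, and $u_\nu(t)$ is real analytic on $\overline\Omega$ for each $t>0$ \cite{Komatsu,Giga}. The proof of Theorem \ref{main} is complete.\qed

\end{document}
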